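\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathfrak M}
\newcommand{\dbar}{\bar\partial}

\title[An Elementary Proof of the Gluing Theorem for the B\'ezout Equation]{An Elementary Proof of the Gluing Theorem for the Banach Algebra--Valued B\'ezout Equation on the Polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brudnyi and Withanachchi proved that a B\'ezout equation in $H^\infty(\D^n,A)$, with $A$ a unital commutative Banach algebra, is solvable as soon as it is solvable locally over $[M(H^\infty(\D))]^n$. We give a short, self-contained proof. It uses no information about the maximal ideal space beyond its definition and compactness, and it does not assume the corona theorem. The main step is the construction of partitions of unity whose gradients are Carleson measures. They are obtained by solving an ordinary differential equation along the radii of the disk and integrating by parts.
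\end{abstract}

\maketitle

\section{Introduction}

For a unital commutative complex Banach algebra $A$, let $M(A)$ be its maximal ideal space, that is, the compact Hausdorff space of its characters with the weak-$*$ topology. The Gelfand transforms $\hat a$, $a\in A$, are continuous on $M(A)$ and separate its points. We write $\M:=M(H^\infty(\D))$ and regard the unit disk $\D$ as a subset of $\M$ by means of point evaluations.

Carleson's corona theorem \cite{Carleson} says that $\D$ is dense in $\M$. In analytic terms, the B\'ezout equation
\begin{equation}\label{bezout}
f_1g_1+\dots+f_kg_k=1
\end{equation}
can be solved in $H^\infty(\D)$ whenever $\max_j|f_j|$ is bounded away from zero. H\"ormander \cite{Hormander} reduced this statement to a $\dbar$-problem by means of the Koszul complex, and Jones \cite{Jones} found an explicit solution of that problem. For these developments and for Wolff's proof, see \cite[Ch.~VIII]{Garnett}.

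With a view to the corona problem on the polydisk, Brudnyi and Withanachchi \cite[Thm.~2.1]{BW} proved that bounded $A$-valued solutions of \eqref{bezout}, given locally over $\M^n$, can be glued into a global one. Their proof is an induction on $n$. The analytic difficulty lies in the case $n=1$, which they quote from earlier work of Brudnyi.

Brudnyi's approach to Banach-valued problems on the disk has two components. The first is a special partition of unity \cite{Br13}, \cite[Sect.~3]{Br24}. It depends on Hoffman's theory of Gleason parts \cite{Hoffman} and on Su\'arez's theorem that the trivial parts form a totally disconnected set \cite{Suarez}. The second is a solution operator for $\dbar$-equations with data supported near interpolating sequences \cite{Br22}, built from interpolating Blaschke products.

We replace the first component by a calculus lemma (Lemma~\ref{lem}) and the Stone--Weierstrass theorem, and the second by Jones's formula. Both steps are proved in full. The argument needs no Gleason parts, interpolating sequences, Carleson contours, stopping times or Hardy space duality.

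\section{Main Results}

For an open set $U\subset\C^n$, let $H^\infty(U,A)$ be the Banach algebra of bounded holomorphic maps $U\to A$ with the supremum norm. An equation on the empty set is regarded as solvable. Our goal is the following result, which is \cite[Thm.~2.1]{BW} with an arbitrary number of sets in the cover.

\begin{theorem}\label{main}
Let $A$ be a unital commutative complex Banach algebra and let $f_1,\dots,f_k\in H^\infty(\D^n,A)$. Suppose that $\M^n$ has an open cover $(\widehat U_i)$ such that, for every $i$, equation \eqref{bezout} has a solution in $H^\infty(\widehat U_i\cap\D^n,A)$. Then \eqref{bezout} has a solution $g_1,\dots,g_k\in H^\infty(\D^n,A)$.
\end{theorem}

We derive it from two statements in one variable. Let $\sigma$ denote area measure. Call a continuous function $\mu:\D\to[0,\infty)$ \emph{admissible} if, for some constant $C$,
\begin{equation}\label{adm}
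\mu(z)\le\frac{C}{1-|z|}\quad(z\in\D),\qquad
\int_{\D\cap\{|z-a|<h\}}\mu\,d\sigma\le Ch\quad(|a|=1,\ h>0).
\end{equation}
The second condition says that $\mu\,d\sigma$ is a Carleson measure; in particular, $\mu$ is integrable.

\begin{theorem}\label{partition}
For every finite open cover $\widehat U_1,\dots,\widehat U_N$ of $\M$, there are $C^1$ functions $\varphi_1,\dots,\varphi_N:\D\to[0,1]$ with sum $1$ such that each $|\nabla\varphi_i|$ is admissible and the support of $\varphi_i$ in $\D$ lies in $\widehat U_i\cap\D$.
\end{theorem}

\begin{theorem}\label{jones}
Let $X$ be a complex Banach space and let $\omega:\D\to X$ be continuous, with $\|\omega(\cdot)\|_X$ admissible. Then there is a bounded continuous $F:\D\to X$ such that $\dbar F=\omega$ in the sense of distributions, where $\dbar=\partial/\partial\bar z$.
\end{theorem}

\begin{remark}
(a) Theorem~\ref{main} contains Carleson's theorem. Indeed, let $f_j\in H^\infty(\D)$ and $\max_j|f_j|\ge\delta>0$ on $\D$. The sets $\{|\hat f_j|>\delta/2\}$, $1\le j\le k$, together with $\{\max_j|\hat f_j|<\delta\}$, cover $\M$. On the trace of the $j$-th set, $1/f_j$ is bounded, and the last set does not meet $\D$.

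\smallskip
(b) Theorem~\ref{partition} rests on the $\varepsilon$-approximability of bounded harmonic functions. This property is due to Varopoulos \cite{Varopoulos} and Garnett \cite[Ch.~VIII, \S6]{Garnett}; see also \cite{Dahlberg,HR}. The proofs known to us use stopping times. Our differential equation is a smoothed form of the play operator from the theory of hysteresis \cite{KP}, and we have not seen it used for this purpose. The use of cutoffs with Carleson gradient in the corona problem is classical \cite[Ch.~VIII, \S5]{Garnett}.

\smallskip
(c) The proof of Theorem~\ref{jones} is that of Jones \cite{Jones}, with the interior estimate given in \cite[\S1]{HNO} and credited there to Seip. It bounds the absolute value of the kernel, so it applies to Banach-valued data; compare \cite{PN}. In Section~\ref{sec3}, the Koszul correction is H\"ormander's and the induction on $n$ is that of \cite{BW}.
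\end{remark}

\section{Proof of Theorem~\ref{main}}\label{sec3}

We use Theorems~\ref{partition} and~\ref{jones}, which are proved independently in the next two sections.

\begin{proof}
\emph{The case $n=1$.} By compactness, we may take the cover to be finite. Let $g_{i1},\dots,g_{ik}$ be a solution on $\widehat U_i\cap\D$, take $(\varphi_i)$ from Theorem~\ref{partition}, and put
\[
\psi_j:=\sum_i\varphi_i\,g_{ij},\qquad 1\le j\le k,
\]
where each term is extended by zero. The $\psi_j$ are bounded and of class $C^1$, and
\[
\sum_jf_j\psi_j=1,\qquad \dbar\psi_j=\sum_i g_{ij}\,\dbar\varphi_i .
\]
Thus $\|\psi_j\dbar\psi_l\|_A$ is at most a constant times $\sum_i|\nabla\varphi_i|$, and so it is admissible. Theorem~\ref{jones} gives bounded continuous $F_{jl}:\D\to A$ with $\dbar F_{jl}=\psi_j\dbar\psi_l$. Set
\[
g_j:=\psi_j+\sum_l f_l\,(F_{jl}-F_{lj}).
\]
These functions are bounded and continuous. They satisfy \eqref{bezout}, because $A$ is commutative and $F_{jl}-F_{lj}$ is antisymmetric. Moreover,
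\[
\dbar g_j=\dbar\psi_j+\psi_j\,\dbar\Bigl(\sum_lf_l\psi_l\Bigr)-\Bigl(\sum_lf_l\psi_l\Bigr)\dbar\psi_j=0 .
\]
By Weyl's lemma, each $g_j$ is weakly holomorphic, hence holomorphic.

\smallskip
\emph{The step from $n-1$ to $n$.} For open sets $V\subset\C^{n-1}$ and $W\subset\C$, the Cauchy estimates, which are uniform in the frozen variable, give the identifications
\[
H^\infty(V\times W,A)=H^\infty\bigl(W,H^\infty(V,A)\bigr)=H^\infty\bigl(V,H^\infty(W,A)\bigr).
\]
Fix $\xi\in\M^{n-1}$. Since $\M$ is compact, there are an open neighborhood $\widehat V$ of $\xi$ and a finite open cover $(\widehat W_l)$ of $\M$ such that each $\widehat V\times\widehat W_l$ lies in some $\widehat U_i$. Put $V:=\widehat V\cap\D^{n-1}$. The case $n=1$, applied to the algebra $H^\infty(V,A)$ and the cover $(\widehat W_l)$, solves \eqref{bezout} in
\[
H^\infty(V\times\D,A)=H^\infty\bigl(V,H^\infty(\D,A)\bigr).
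\]
(If $V$ is empty, there is nothing to solve.) As $\xi$ varies, the sets $\widehat V$ cover $\M^{n-1}$. The theorem in dimension $n-1$, applied to the algebra $H^\infty(\D,A)$, now gives a solution in $H^\infty(\D^n,A)$.
\end{proof}

\section{Proof of Theorem~\ref{partition}}

Let $\mathcal S$ be the algebra of bounded real $C^1$ functions $\Phi$ on $\D$ for which $|\nabla\Phi|$ is admissible.

\begin{lemma}\label{lem}
For every bounded real harmonic function $u$ on $\D$ and every $\varepsilon>0$, there is $\Phi\in\mathcal S$ with $|u-\Phi|<2\varepsilon$ on $\D$.
\end{lemma}

The idea is to move outward along each radius, keeping $\Phi$ constant while it is within $\varepsilon$ of $u$ and pulling it toward $u$ otherwise.

\begin{proof}
Let $c$ be the value of $u$ at the origin. Write $z=e^{ix-y}$ and regard $u$ as a bounded harmonic function on the half-plane $y>0$, periodic in $x$. Until the last step, all derivatives and integrals refer to $(x,y)$. Choose positive constants $L,Y,K$ such that
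\[
y|\nabla u|\le L,\qquad |u-c|\le\varepsilon\ \text{ for } y\ge Y,\qquad K\varepsilon^2>L .
\]
The first bound is the usual interior gradient estimate. The $C^1$ function
\[
\kappa(s):=K\operatorname{sgn}(s)\,(|s|-\varepsilon)_+^2
\]
satisfies
\begin{equation}\label{kappa}
\varepsilon|\kappa(s)|\le s\,\kappa(s),\qquad \kappa'(s)=2\sqrt{K|\kappa(s)|}.
\end{equation}

\smallskip
\emph{Construction.} For each $x$, solve the initial value problem
\begin{equation}\label{ode}
y\,\Phi_y=-\kappa(u-\Phi),\qquad \Phi(x,Y)=c,
\end{equation}
and put $v:=u-\Phi$. For $y\ge Y$ the solution is the constant $c$. Since $yv_y=yu_y+\kappa(v)$ and $K\varepsilon^2>L$, we have $v_y>0$ where $v=2\varepsilon$, and $v_y<0$ where $v=-2\varepsilon$. So $v$ cannot reach $\pm2\varepsilon$ as $y$ decreases from $Y$. Hence the solution exists for all $y>0$, and
\[
|v|<2\varepsilon,\qquad y|\Phi_y|=|\kappa(v)|\le K\varepsilon^2 .
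\]

By uniqueness and differentiable dependence on parameters, $\Phi$ is $2\pi$-periodic in $x$ and of class $C^1$, and $\Phi_x$ solves the linear equation
\[
y(\Phi_x)_y=\kappa'(v)\,(\Phi_x-u_x),\qquad \Phi_x(x,Y)=0 .
\]
As $\kappa'\ge0$, variation of constants gives
\begin{equation}\label{m}
|\Phi_x|\le m,\qquad\text{where}\quad m(x,y):=\int_y^\infty\kappa'\bigl(v(x,t)\bigr)\,|u_x(x,t)|\,\frac{dt}{t}\le\frac{2K\varepsilon L}{y}.
\end{equation}
In particular, $y|\nabla\Phi|$ is bounded.

\smallskip
\emph{The integral estimate.} Let $Q=I\times(\delta,|I|)$, where $I$ is a bounded interval and $0<\delta<|I|$. The constants in $O(|I|)$ below do not depend on $I$ or $\delta$. For a bounded $C^1$ function $w$, the field $yw\nabla u$ is bounded and has divergence $wu_y+y\nabla w\cdot\nabla u$. Also $ww_y=(w^2/2)_y$. Therefore
\begin{equation}\label{parts}
\int_Q\bigl(wu_y+y\nabla w\cdot\nabla u\bigr)=O(|I|),\qquad \int_Q ww_y=O(|I|).
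\end{equation}
Taking $w=u$, we get
\begin{equation}\label{square}
\int_Q y|\nabla u|^2=O(|I|).
\end{equation}

We first bound $\Phi_x$ in terms of $\Phi_y$. By \eqref{m}, \eqref{kappa} and \eqref{ode},
\[
m-(ym)_y=\kappa'(v)|u_x|=2\sqrt{Ky|\Phi_y|}\;|u_x|\le|\Phi_y|+Kyu_x^2 .
\]
Since $ym$ is bounded, integration and \eqref{square} yield
\begin{equation}\label{horizontal}
\int_Q|\Phi_x|\le\int_Q m\le\int_Q|\Phi_y|+O(|I|).
\end{equation}

Next, \eqref{kappa} and \eqref{ode} give $\varepsilon|\Phi_y|\le-v\Phi_y=vv_y-vu_y$. Using \eqref{parts} with $w=v$, and then \eqref{square}, we obtain
\[
\varepsilon\int_Q|\Phi_y|\le\int_Q y\,\nabla v\cdot\nabla u+O(|I|)\le\int_Q y\,|\nabla\Phi|\,|\nabla u|+O(|I|).
\]
Here
\[
y\,|\nabla\Phi|\,|\nabla u|\le\frac\varepsilon4\,|\nabla\Phi|+\frac{y|\nabla\Phi|}{\varepsilon}\cdot y|\nabla u|^2,
\]
and the last term has integral $O(|I|)$ because $y|\nabla\Phi|$ is bounded. Together with \eqref{horizontal}, this shows that
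\[
\int_Q|\nabla\Phi|\le2\int_Q|\Phi_y|+O(|I|)\le\frac12\int_Q|\nabla\Phi|+O(|I|).
\]
These integrals are finite, since $\delta>0$. Absorbing the first term on the right and letting $\delta\to0$, we conclude that
\begin{equation}\label{box}
\int_{I\times(0,|I|)}|\nabla\Phi|=O(|I|).
\end{equation}

\smallskip
\emph{Return to the disk.} Being periodic in $x$ and constant for $y\ge Y$, the function $\Phi$ defines a bounded $C^1$ function on $\D$. Its gradient in the variable $z$ satisfies
\[
(1-|z|)\,|\nabla_z\Phi|\le e^Yy|\nabla\Phi|,\qquad |\nabla_z\Phi|\,d\sigma\le|\nabla\Phi|\,dx\,dy .
\]
The first inequality gives the pointwise bound in \eqref{adm}. For $h\le1/2$, the set $\D\cap\{|z-a|<h\}$ lies in the image of a square $I\times(0,|I|)$ with $|I|=4h$, so \eqref{box} gives the integral bound. For $h>1/2$, use \eqref{box} with $|I|=2\pi+Y$, which bounds the total mass.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{partition}]
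Consider the functions $\chi\in C(\M,\R)$ whose restrictions to $\D$ are uniform limits of functions in $\mathcal S$. They form a closed subalgebra containing the constants. By Lemma~\ref{lem}, this subalgebra contains $\operatorname{Re}\hat b$ for every $b\in H^\infty(\D)$, so it separates the points of $\M$. By the Stone--Weierstrass theorem, it is all of $C(\M,\R)$.

Take a continuous partition of unity $(\chi_i)$ on $\M$ subordinate to $(\widehat U_i)$, and choose $s_i\in\mathcal S$ with $|s_i-\chi_i|<1/(4N)$ on $\D$. Put
\[
t_i:=\Bigl(s_i-\frac1{2N}\Bigr)_+^2,\qquad \varphi_i:=\frac{t_i}{t_1+\dots+t_N}.
\]
At each point some $\chi_i$ is at least $1/N$, so the denominator is at least $(4N)^{-2}$. Hence $\varphi_i\in\mathcal S$ by the chain rule. On the support of $\varphi_i$ in $\D$ we have $s_i\ge1/(2N)$, and therefore $\chi_i>0$. Thus this support lies in $\widehat U_i$.
\end{proof}

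\section{Proof of Theorem~\ref{jones}}

\begin{proof}
Put $\mu:=\|\omega(\cdot)\|_X$ and $d\nu:=\mu\,d\sigma$, and let $C$ be as in \eqref{adm}. Write $\zeta\in\D$ as $(1-\delta)a$ with $|a|=1$ and $0<\delta\le1$. For $w\in\D$ we have $|1-\bar w\zeta|\ge\delta$ and
\[
|a-w|\le|1-\bar w\zeta|+\delta\le2|1-\bar w\zeta|.
\]
Hence $\nu\{w:|1-\bar w\zeta|<t\}\le2Ct$, and
\begin{equation}\label{kernel}
\int_\D\frac{1-|\zeta|^2}{|1-\bar w\zeta|^2}\,d\nu(w)\le2\delta\int_\delta^\infty2Ct\,\frac{2\,dt}{t^3}=8C .
\end{equation}

Following Jones, define
\[
S(z,\zeta):=\int_{|w|\ge|\zeta|}\frac{1+\bar wz}{1-\bar wz}\,d\nu(w),\qquad
H(z,\zeta):=\frac{1-|\zeta|^2}{1-\bar\zeta z}\,e^{S(\zeta,\zeta)-S(z,\zeta)} .
\]
The function $H$ is continuous on $\D^2$ and holomorphic in $z$, and $H(\zeta,\zeta)=1$. The integrand of $S$ has real part $(1-|w|^2|z|^2)/|1-\bar wz|^2$. For $|w|\ge|\zeta|$ we have $1-|w|^2|\zeta|^2\le2(1-|\zeta|^2)$, so $\operatorname{Re}S(\zeta,\zeta)\le16C$ by \eqref{kernel}. Also
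\[
\operatorname{Re}S(z,\zeta)\ge E_z(|\zeta|),\qquad\text{where}\quad E_z(r):=\int_{|w|\ge r}\frac{1-|w|^2}{|1-\bar wz|^2}\,d\nu(w).
\]
With $B:=e^{16C}$, it follows that
\begin{equation}\label{H}
|H(z,\zeta)|\le B\,\frac{1-|\zeta|^2}{|1-\bar\zeta z|}\,e^{-E_z(|\zeta|)}\le2B .
\end{equation}

Now define $F$ by the Bochner integral
\[
F(z):=\frac1\pi\int_\D\frac{H(z,\zeta)}{z-\zeta}\,\omega(\zeta)\,d\sigma(\zeta).
\]
The quotient $(H(z,\zeta)-1)/(z-\zeta)$ is holomorphic in $z$. By \eqref{H} and the Cauchy estimates, it is bounded for $z$ in any compact subset of $\D$, uniformly in $\zeta$. So $F$ differs by a holomorphic function from the Cauchy transform $\frac1\pi\int_\D(z-\zeta)^{-1}\omega(\zeta)\,d\sigma(\zeta)$. Since $\omega$ is integrable and locally bounded, $F$ is continuous and $\dbar F=\omega$.

It remains to bound $F$. Fix $z$ and put $\rho:=1-|z|$. On the disk $|\zeta-z|<\rho/2$ we have $\mu\le2C/\rho$, so this disk contributes at most $4BC$ to $\|F(z)\|_X$. Outside it,
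\[
|1-\bar\zeta z|\le1-|z|^2+|z-\zeta|\le5|z-\zeta| .
\]
By \eqref{H} and integration in polar coordinates, the remaining contribution is at most
\[
\frac{5B}\pi\int_\D\frac{1-|\zeta|^2}{|1-\bar\zeta z|^2}\,e^{-E_z(|\zeta|)}\,d\nu(\zeta)
=\frac{5B}\pi\int_0^1\frac{d}{dr}\,e^{-E_z(r)}\,dr\le\frac{5B}\pi .
\]
Thus $F$ is bounded.
\end{proof}

\end{document}
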